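\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\Hh}{\hat{\mathbb H}}
\newcommand{\e}{\epsilon}
\newcommand{\y}{\mathbf y^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\bf A short proof of the large deviation principle for stochastic
integrals driven by infinite-dimensional semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ganguly proved that a joint large deviation principle for integrands and
uniformly exponentially tight infinite-dimensional semimartingales passes to the
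stochastic integrals, and he identified the rate function. We give a short direct
proof, for real-valued and Banach space-valued integrals at once. Outside an event
of exponentially small probability, the integral behaves like a function that is
continuous at every path of finite rate, so the proof of the ordinary contraction
principle applies. The argument does not use the finite-dimensional theorem,
exponential tightness, or any approximation theorem for large deviations. The
theorem on stochastic differential equations follows from the same lemmas.
\end{abstract}

\section{Introduction}

A large deviation principle records the exponential rate at which the
probabilities of rare events vanish.

\begin{definition}
Random elements $W_n$ of a Polish space satisfy a {\bf large deviation principle}
(LDP) with a lower semicontinuous rate function $I$, taking values in
$[0,\infty]$, if
\[
\liminf_n\frac1n\log P(W_n\in O)\ge -I(O),\qquad
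\limsup_n\frac1n\log P(W_n\in C)\le -I(C)
\]
for all open $O$ and closed $C$, where $I(B)=\inf_B I$. The rate function is
{\bf good} if the sets $\{I\le a\}$, $a<\infty$, are compact.
\end{definition}

By the contraction principle, an LDP passes through continuous maps. The
stochastic integral $X_-\cdot Y=\int_0^\cdot X(s-)\,dY(s)$ is not a continuous
function of $(X,Y)$, so some control of the integrators is required. For weak
convergence, suitable conditions were found by Jakubowski, M\'emin and Pag\`es
\cite{JMP89} and by Kurtz and Protter \cite{KP91}. Garcia \cite{Gar08} introduced
their exponential counterpart, {\em uniform exponential tightness} (UET), and
proved the following.

\begin{theorem}[Garcia]\label{garcia}
Let $\{Y_n\}$ be a UET sequence of real semimartingales starting at $0$, and let
the $X_n$ be real, cadlag and adapted. If $\{(X_n,Y_n)\}$ satisfies an LDP in
$D_{\R^2}[0,\infty)$ with a good rate function $I$, then
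$\{(X_n,Y_n,X_{n-}\cdot Y_n)\}$ satisfies an LDP. Its rate at $(x,y,z)$ is
$I(x,y)$ if $y$ has locally finite variation and $z=x\cdot y$, and is infinite
otherwise.
\end{theorem}

Ganguly \cite[Theorems 4.8, 5.7 and 5.12]{Gan18} extended this to the $\HH^\#$-
and $(\LL,\Hh)^\#$-semimartingales of Kurtz and Protter \cite{KP96}, which include
space-time white noise and Poisson random measures. His proof reduces to finite
dimensions by partitions of unity and exponential compact containment, invokes
Garcia's theorem, and passes to the limit with \cite[Lemma 3.14]{FK06}. This gives
the rate function as an iterated limit. To evaluate it, he uses basis theory and a
second approximation, by step functions. Among later works, Huang, Wei and Duan
\cite{HWD24} give conditions on the characteristics for finite-dimensional
equations, and Takano \cite{Tak24} treats one-dimensional integrals in H\"older
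norms. We know of no other proof of the infinite-dimensional theorem.

The aim of this paper is to prove Ganguly's theorem (Theorem \ref{main} below)
directly. Theorem \ref{garcia} is not used, and comes out as a special case. There
is only one approximation. A path $x$ is sampled each time it has moved by $\e$,
and each sample is rounded to a fixed countable set. This gives a step function
$x^\e$. The map $x\mapsto x^\e$ is discontinuous, but this does no harm. Indeed,
suppose that $(x_m,y_m)\to(x,y)$, and write
\begin{equation}\label{split}
z_m-x\cdot y=(z_m-x_m^\e\cdot y_m)+x_m^\e\cdot(y_m-y)+(x_m^\e-x)\cdot y .
\end{equation}
If $z_m$ is a sample path of the stochastic integral, UET makes the first term
small, for a whole sequence of $\e$'s, outside one event of probability at most
$e^{-na}$. The second term tends to $0$, because $x_m^\e$ has boundedly many steps
and takes its values in a fixed finite set. The third term is small, because UET
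makes every $y$ of finite rate a bounded integrator. At no point does $x_m^\e$
have to converge. Both large deviation bounds then follow from a single
inequality, with the rate function already in its final form.

Several ingredients are borrowed. The sampling times, and the use of summable
error probabilities, come from the pathwise integration of Bichteler \cite{Bic81}
and Karandikar \cite{Kar95}. Step approximations of integrands are central in
\cite{KP91} and \cite{Gan18}, where the thresholds are randomized or adjusted to
make the approximation continuous. Testing UET on deterministic step functions is
the method of \cite[Theorem 5.1]{Gan18}; we need one such test in place of three.
The idea that continuity up to exponentially negligible events suffices for
contraction goes back at least to Azencott \cite{Aze80}; see also
\cite[Section 4.2.2]{DZ98} and \cite{Gar04}. What is new here is the use of
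\eqref{split} with a discontinuous, countably valued approximation and a single
exceptional event. This removes the other stages of the proof.

Two conventions are tacit in \cite{Gan18}, and we state them. First, the given
rate functions are good; the proofs there infer exponential tightness from the
LDP. Second, for Banach space-valued integrals, the norm on the integrands is
related to the norm of $\HH$; see \eqref{norm}. Section \ref{sec:ex} shows that
the theorem is false if either convention is simply dropped. Theorem \ref{ldp},
from which we deduce it, needs neither.

Section \ref{sec:semi} recalls the integral and defines $x^\e$. Section
\ref{sec:uet} constructs the exceptional event. The LDP is proved in Section
\ref{sec:ldp}, and Section \ref{sec:rate} writes its rate function in the form
given in \cite{Gan18}. Section \ref{sec:sde} treats stochastic differential
equations, and Section \ref{sec:ex} contains the two examples. The Appendix states
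the textbook facts that we use.

\medskip\noindent
{\bf Notations:} $D_E=D_E[0,\infty)$ is the space of cadlag paths in a Polish
space $E$, with the Skorohod topology. The space $\R^\infty$ has the product
topology. For a path $x$ in a normed space, $\|x\|_T=\sup_{t\le T}\|x(t)\|$. A
{\em time change} is an increasing homeomorphism of $[0,\infty)$. Convergence in
probability, uniformly on bounded time intervals, is called {\em ucp} convergence.
All filtrations are right continuous.

\section{Infinite-dimensional semimartingales}\label{sec:semi}

\subsection{Integrators and integrands}

The setting is that of \cite{KP96,Gan18}. Let $\HH$ and $\LL$ be separable Banach
spaces.

\begin{definition}
An {\bf $\HH^\#$-semimartingale} is a family $Y(h,\cdot)$, $h\in\HH$, of real
cadlag semimartingales for one filtration, starting at $0$, such that
$Y(sh+s'h',t)=sY(h,t)+s'Y(h',t)$ a.s.\ for all $h,h'\in\HH$, $s,s'\in\R$ and
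$t\ge0$.
\end{definition}

Fix sequences $\alpha=(\phi_1,\phi_2,\dots)$ in $\HH$ and $(f_1,f_2,\dots)$ in
$\LL$ with dense linear spans and $f_1\neq0$. The integrands take values in $\Hh$,
the completion under some norm of the span of the (pointwise or tensor) products
$f_i\phi_j$. The integrals take values in $\LL$. Real-valued integrals form the
{\em scalar case} $\LL=\R$, $f_i=1$, $\Hh=\HH$.

For a tuple $\gamma$ of elements of $\HH$, write
$Y(\gamma,\cdot)=(Y(h,\cdot))_{h\in\gamma}$. Fix an arbitrary finite, possibly
empty, tuple $\beta$ in $\HH$, and put
\[
\bar Y=(Y(\beta,\cdot),Y(\alpha,\cdot))\in D_{\R^\infty}.
\]
The coordinates belonging to $\alpha$ are numbered by $j\ge1$. Those belonging to
$\beta$ are numbered by $j\le0$ and are merely carried along.

Let $V$ be the space of finitely supported real arrays $c=(c_{ij})_{i,j\ge1}$. An
array represents the element $\sum c_{ij}f_i\phi_j$ of $\Hh$, and norms and
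distances always refer to that element. (We keep the arrays because the $\phi_j$
may be linearly dependent.) For $v\in\R^\infty$ put
\[
\ip cv=\sum_{i,j\ge1}c_{ij}v_jf_i\in\LL .
\]

\subsection{Step functions}

A {\em step function} is a path $g=\sum_lc_l1_{[t_l,t_{l+1})}$ with $c_l\in V$,
where the intervals form a locally finite partition of $[0,\infty)$. For
$y\in D_{\R^\infty}$ put
\[
g\cdot y(t)=\sum_l\ip{c_l}{y(t_{l+1}\wedge t)-y(t_l\wedge t)} .
\]

Fix a sequence $\zeta_1,\zeta_2,\dots$ in $V$ that is dense in $\Hh$. For
$x\in D_{\Hh}$ and $\e>0$, let
\[
\tau_0=0,\qquad \tau_{l+1}=\inf\{t>\tau_l:\|x(t)-x(\tau_l)\|>\e\}.
\]
On $[\tau_l,\tau_{l+1})$, let $x^\e$ be the first $\zeta_k$ with
$\|x(\tau_l)-\zeta_k\|<\e$. If $\tau_{l+1}<\infty$, right continuity gives
$\tau_{l+1}>\tau_l$ and
\begin{equation}\label{move}
\|x(\tau_{l+1})-x(\tau_l)\|\ge\e .
\end{equation}
Since $x$ has left limits, the $\tau_l$ have no finite accumulation point, so
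$x^\e$ is a step function. From the definitions, for every $T$ and every time
change $\lambda$,
\begin{equation}\label{step}
\|x-x^\e\|_T\le2\e,\qquad
(x\circ\lambda)^\e\cdot(y\circ\lambda)=(x^\e\cdot y)\circ\lambda .
\end{equation}

\subsection{Integration with respect to a standard semimartingale}

A {\em simple process} is a finite sum $X=\sum\xi_{ij}f_i\phi_j$ with real, cadlag,
adapted coefficients. Its integral is
$X_-\cdot Y=\sum f_i\int_0^\cdot\xi_{ij}(s-)\,dY(\phi_j,s)$. Put
\[
q_Y(T,k)=\sup\big\{P(\|X_-\cdot Y\|_T>k):\ X\text{ simple},\
\|X(t)\|\le1\text{ for all }t\big\}.
\]

\begin{definition}
$Y$ is a {\bf standard $(\LL,\Hh)^\#$-semimartingale} if $q_Y(T,k)\to0$ as
$k\to\infty$, for every $T$.
\end{definition}

We recall the construction of the integral, in the form that we need.

\begin{lemma}\label{integral}
If $Y$ is standard, then $X\mapsto X_-\cdot Y$ has a unique ucp continuous linear
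extension to all cadlag adapted $\Hh$-valued processes. For every such $X$ and all
$\delta,k,\e>0$,
\begin{gather}
P(\|X_-\cdot Y\|_T>\delta k)\le P(\|X\|_T\ge\delta)+q_Y(T,k),\label{basic}\\
X^\e_-\cdot Y=X^\e\cdot\bar Y\quad\text{a.s.}\label{pathwise}
\end{gather}
\end{lemma}

\begin{proof}
The $\tau_l$ are stopping times, so $X^\e$ is adapted. Replacing its values
$\zeta_k$, $k>N$, by $0$ gives simple processes with piecewise constant
coefficients, whose integrals are the pathwise sums. Each path of these processes
agrees with that of $X^\e$ on $[0,T]$ once $N$ is large. Hence simple processes
are ucp dense, and any continuous extension satisfies \eqref{pathwise}.

If $X$ is simple, then so is $X(t)/(\delta\vee\|X(t)\|)$. This process is bounded
by $1$, and equals $X/\delta$ until $\|X(t)\|$ exceeds $\delta$. This proves
\eqref{basic} for simple $X$. So the integral is ucp continuous on simple
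processes and extends uniquely. The inequality passes to ucp limits by the
portmanteau theorem.
\end{proof}

This is the integral of \cite{KP96,Gan18}, since the approximants used there
converge uniformly to $X$ and are locally finite sums of simple processes,
integrated term by term. In the scalar case those papers allow arbitrary elements
of $\HH$ in a simple process. Their hypotheses therefore imply ours, and the
integral is the same by uniqueness of the extension.

\section{Uniform exponential tightness}\label{sec:uet}

\begin{definition}
A sequence $\{Y_n\}$ of standard $(\LL,\Hh)^\#$-semimartingales, each with its own
filtration, is {\bf uniformly exponentially tight} (UET) if for all $T,a>0$ there
is a $k$ with $\limsup_n\frac1n\log q_{Y_n}(T,k)\le-a$.
\end{definition}

From now on $\{Y_n\}$ is such a sequence. Apply the definition with $a+1$, and
then enlarge $k$, using standardness, to accommodate the finitely many remaining
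$n$. This gives constants $k(T,a)>0$ with
\begin{equation}\label{uet}
q_{Y_n}(T,k(T,a))\le e^{-na}\qquad\text{for all }n\ge1 .
\end{equation}
Given $a>0$, choose $0<\e_r\le1/r$ with $3\e_r\,k(r,a+r)\le1/r$ for
$r=1,2,\dots$, and put
\[
A_a=\big\{(x,y,z)\in D_{\Hh\times\R^\infty\times\LL}:\
\|z-x^{\e_r}\cdot y\|_r\le1/r\ \text{ for all }r\big\}.
\]

\begin{lemma}\label{good}
For every $n$ and every cadlag adapted $\Hh$-valued process $X_n$,
\[
P\big((X_n,\bar Y_n,X_{n-}\cdot Y_n)\notin A_a\big)\le e^{-na}.
\]
\end{lemma}

\begin{proof}
By \eqref{pathwise},
$X_{n-}\cdot Y_n-X_n^{\e_r}\cdot\bar Y_n=(X_n-X_n^{\e_r})_-\cdot Y_n$, and this
integrand is bounded by $2\e_r$. By \eqref{basic} with $\delta=3\e_r$ and by
\eqref{uet}, the $r$th condition fails with probability at most $e^{-n(a+r)}$.
Finally, $\sum_{r\ge1}e^{-nr}<1$.
\end{proof}

\section{Large deviations for stochastic integrals}\label{sec:ldp}

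\begin{definition}
A path $y\in D_{\R^\infty}$ is a {\bf bounded integrator} if for every $T$,
\[
S_T(y)=\sup\{\|g\cdot y\|_T:\ g\text{ a step function},\ \|g\|_T\le1\}<\infty .
\]
\end{definition}

For such $y$, scaling gives $\|g\cdot y\|_T\le S_T(y)\|g\|_T$, also when
$\|g\|_T=0$. Step functions are uniformly dense in $D_{\Hh}$. Hence
$g\mapsto g\cdot y$ extends to a linear map $x\mapsto x\cdot y$ from $D_{\Hh}$ to
$D_\LL$, with
\begin{equation}\label{bound}
\|x\cdot y\|_T\le S_T(y)\|x\|_T .
\end{equation}

\begin{lemma}\label{finite}
Let the $X_n$ be cadlag processes in a Polish space $E$, and suppose that
$\{(X_n,\bar Y_n)\}$ satisfies an LDP in $D_{E\times\R^\infty}$ with rate function
$I$. If $I(x,y)<a$, then $y(0)=0$ and $S_T(y)\le k(T+1,a)$ for all $T$.
\end{lemma}

\begin{proof}
The open set $\{y(0)\ne0\}$ has probability zero, so $I$ is infinite on it. Now
suppose that $S_T(y)>k(T+1,a)$. Then there are times $t_0<\dots<t_L$ in $[0,T]$
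and $c_l\in V$ with $\|c_l\|\le1$ such that
\[
\Big\|\sum_{l<L}\ip{c_l}{y(t_{l+1})-y(t_l)}\Big\|>k(T+1,a).
\]
By right continuity, we may move the $t_l$ slightly to the right so that they are
continuity points of $y$ in $[0,T+1]$. The inequality then holds throughout an
open neighborhood $O$ of $(x,y)$. With $\bar Y_n$ in place of $y$, the sum is the
stochastic integral of the simple process $\sum_{l<L}c_l1_{[t_l,t_{l+1})}$. So
$P((X_n,\bar Y_n)\in O)\le e^{-na}$ by \eqref{uet}, and the lower bound of the LDP
gives $I(x,y)\ge a$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{cont}
Let $(x_m,y_m)\to(x,y)$ in $D_{\Hh\times\R^\infty}$, where $y$ is a bounded
integrator. Let $z_m\in D_\LL$ satisfy
\begin{equation}\label{close}
\liminf_{\e\to0}\ \sup_m\|z_m-x_m^\e\cdot y_m\|_T=0\qquad\text{for every }T .
\end{equation}
Then $(x_m,y_m,z_m)\to(x,y,x\cdot y)$ in $D_{\Hh\times\R^\infty\times\LL}$.
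\end{lemma}

Note that \eqref{close} holds if all the triples $(x_m,y_m,z_m)$ lie in one set
$A_a$.

\begin{proof}
Choose time changes $\lambda_m$ such that $\lambda_m\to\mathrm{id}$ and
$(x_m,y_m)\circ\lambda_m\to(x,y)$, both locally uniformly. By \eqref{step}, and
because $\sup_m\lambda_m(T)<\infty$, condition \eqref{close} survives composition
with the $\lambda_m$. So we may assume that $(x_m,y_m)\to(x,y)$ locally uniformly,
and it suffices to show that $\|z_m-x\cdot y\|_T\to0$ for each $T$.

Fix $\e>0$. Since $x$ is cadlag, there are an $N$ and a partition of $[0,T]$ into
finitely many intervals, on each of which $x$ stays within $\e/3$ of one of
$\zeta_1,\dots,\zeta_N$. For large $m$, the path $x_m$ stays at distance less than
$\e/2$ from the same points. By \eqref{move}, each interval then contains at most
one of the sampling times $\tau_l$ of $x_m$. Moreover, on $[0,T]$ the values of
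$x_m^\e$ lie in $\{\zeta_1,\dots,\zeta_N\}$, because we always round to the first
admissible $\zeta_k$. Thus, on $[0,T]$, $x_m^\e\cdot(y_m-y)$ is a sum of boundedly
many terms, each pairing one of $\zeta_1,\dots,\zeta_N$ with an increment of
$y_m-y$. It therefore tends to $0$ uniformly on $[0,T]$. Now \eqref{split},
\eqref{step} and \eqref{bound} give
\[
\limsup_m\|z_m-x\cdot y\|_T\le\sup_m\|z_m-x_m^\e\cdot y_m\|_T+2\e S_T(y).
\]
By \eqref{close}, the right side can be made arbitrarily small.
\end{proof}

\begin{theorem}\label{ldp}
Let $\{Y_n\}$ be UET, and let the $X_n$ be cadlag, adapted and $\Hh$-valued.
Suppose that $\{(X_n,\bar Y_n)\}$ satisfies an LDP in $D_{\Hh\times\R^\infty}$
with a rate function $I$, not necessarily good. Then
$\{(X_n,\bar Y_n,X_{n-}\cdot Y_n)\}$ satisfies an LDP in
$D_{\Hh\times\R^\infty\times\LL}$ with rate function
\[
J(x,y,z)=\begin{cases}
I(x,y),& y\text{ is a bounded integrator and }z=x\cdot y,\\
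\infty,&\text{otherwise.}\end{cases}
\]
If $I$ is good, so is $J$.
\end{theorem}

\begin{proof}
Write $W_n=(X_n,\bar Y_n)$ and $Z_n=X_{n-}\cdot Y_n$. By Lemma \ref{finite}, the
map $\Gamma(x,y)=(x,y,x\cdot y)$ is defined on $\{I<\infty\}$. Fix $a>0$ and an
open set $G\subset D_{\Hh\times\R^\infty\times\LL}$. Let $C$ be the closure of
\[
\{(x,y):\ (x,y,z)\in A_a\setminus G\text{ for some }z\}.
\]
If $w\in C$ and $I(w)<\infty$, then Lemma \ref{cont} shows that $\Gamma(w)$ is a
limit of points of $A_a\setminus G$, so $\Gamma(w)\notin G$. Consequently
$I(C)\ge J(G^c)$ and $I(C^c)\le J(G)$. By Lemma \ref{good},
\[
P((W_n,Z_n)\in G^c)\le P(W_n\in C)+e^{-na},
\]
or equivalently $P(W_n\in C^c)\le P((W_n,Z_n)\in G)+e^{-na}$. Apply the upper
bound for $W_n$ to $C$, and the lower bound to $C^c$:
\begin{align*}
\limsup_n\frac1n\log P((W_n,Z_n)\in G^c)&\le\max\{-J(G^c),-a\},\\
-J(G)&\le\max\Big\{\liminf_n\frac1n\log P((W_n,Z_n)\in G),-a\Big\}.
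\end{align*}
Letting $a\to\infty$ gives both large deviation bounds.

It remains to consider the level sets. On $\{I\le a\}$, Lemma \ref{finite} and
\eqref{bound} give $\|x\cdot y-x^\e\cdot y\|_T\le2\e\,k(T+1,a+1)$. So Lemma
\ref{cont}, with $z_m=x_m\cdot y_m$, shows that $\Gamma$ is continuous on the
closed set $\{I\le a\}$. The projection $(x,y,z)\mapsto(x,y)$ is a continuous left
inverse of $\Gamma$. Hence $\{J\le a\}=\Gamma(\{I\le a\})$ is closed, and it is
compact if $I$ is good.
\end{proof}

\section{Identification of the rate function}\label{sec:rate}

We now express $J$ in the notation of \cite{Gan18}. Assume that
$\{(\phi_j,p_j)\}$ is a Schauder basis or a pseudo-basis of $\HH$. All that we use
is that $h=\sum_jp_j(h)\phi_j$ for every $h\in\HH$; the functions $p_j$ need not
be linear or continuous. Assume also that for some $\kappa<\infty$,
\begin{equation}\label{norm}
\|f_1h\|_{\Hh}\le\kappa\|f_1\|_\LL\|h\|_\HH,\qquad
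h\in\operatorname{span}\{\phi_j\}.
\end{equation}
This holds with $\kappa=1$ in the scalar case and for every cross norm, including
the operator and projective norms proposed in \cite[Section 2.3]{Gan18}.

For $y\in D_{\R^\infty}$, define a function $\y(t)$ on $\HH$ by
\begin{equation}\label{ystar}
\y(t)(h)=\sum_{j\ge1}y_j(t)p_j(h),
\end{equation}
provided that these series converge. Let $\mathcal D$ be the set of paths in
$\HH^*$ that have finite variation in norm on bounded intervals and are cadlag for
the topology of uniform convergence on compact subsets of $\HH$.

\begin{lemma}\label{dual}
If $y$ is a bounded integrator and $y(0)=0$, then $\y$ is defined and belongs to
$\mathcal D$. Moreover, for $x\in D_{\Hh}$, $x\cdot y(t)$ equals
\begin{equation}\label{riemann}
x\cdot\y(t):=\lim\sum_l\ip{x(t_l)}{\y(t_{l+1})-\y(t_l)},
\end{equation}
the limit being taken as the mesh of the partition $\{t_l\}$ of $[0,t]$ tends
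to $0$.
\end{lemma}

For an increment $\eta$ of $\y$, the bracket $\ip\cdot\eta$ denotes the continuous
linear map $\Hh\to\LL$ that sends $f_i\phi_j$ to $\eta(\phi_j)f_i$; its existence
is part of the claim. In the scalar case it is the duality pairing. If $\Hh$
embeds continuously in the operator space $L(\HH^*,\LL)$, it is evaluation at
$\eta$. So \eqref{riemann} is the integral used in \cite{Gan18}.

\begin{proof}
For a finite sum $h=\sum b_j\phi_j$, put $\ell_t(h)=\sum b_jy_j(t)$. Take such
sums $h_l$ and times $t_0<\dots<t_L\le T$. Applying \eqref{bound} and \eqref{norm}
to $\sum_{l<L}f_1h_l1_{[t_l,t_{l+1})}$ gives
\[
\Big|\sum_{l<L}(\ell_{t_{l+1}}-\ell_{t_l})(h_l)\Big|
\le\kappa S_T(y)\max_l\|h_l\|_\HH .
\]
For the single interval $[0,t)$, this shows that $\ell_t$ is well defined and
extends to an element of $\HH^*$. Applying $\ell_t$ to $h=\sum p_j(h)\phi_j$ shows
that \eqref{ystar} converges and that $\y(t)=\ell_t$. Taking the supremum over
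$\|h_l\|\le1$ shows that the variation of $\y$ on $[0,T]$ is at most
$\kappa S_T(y)$. In particular $\y$ has one-sided limits in norm. Also
$\y(t+)=\y(t)$, because the two agree on every $\phi_j$. Thus $\y\in\mathcal D$.

By \eqref{bound}, $\|\ip c{y(t)-y(s)}\|\le S_t(y)\|c\|$ for $c\in V$ and $s<t$, so
the brackets exist. By \eqref{bound} again, every Riemann sum in \eqref{riemann}
has norm at most $S_t(y)\|x\|_t$. By linearity and density, it therefore suffices
to treat $x=c1_{[s,\infty)}$ with $c\in V$ and $s\le t$. The Riemann sum is then
$\ip c{y(t)-y(s')}$, where $s'$ is the first partition point in $[s,t]$. By right
continuity it tends to $\ip c{y(t)-y(s)}=x\cdot y(t)$.
\end{proof}

\begin{definition}\label{def:ldp}
Let the $X_n$ be cadlag processes in a Polish space $E$. We say that
$\{(X_n,Y_n)\}$ {\bf satisfies an LDP} if, for every finite tuple $\gamma$ in
$\HH$, the sequence $\{(X_n,Y_n(\gamma,\cdot))\}$ satisfies an LDP in
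$D_{E\times\R^{|\gamma|}}$ with a good rate function $I_\gamma$.
{\bf Exponential tightness} of $\{(X_n,Y_n)\}$ is defined through finite tuples in
the same way.
\end{definition}

If $\{(X_n,Y_n)\}$ satisfies an LDP, then by the Dawson--G\"artner theorem
(Appendix \ref{app:ld}), $\{(X_n,\bar Y_n)\}$ satisfies an LDP with a good rate
function, for every $\beta$. For empty $\beta$ this rate function is
\[
I_\alpha(x,y)=\sup_N I_{(\phi_1,\dots,\phi_N)}(x,y_1,\dots,y_N).
\]
We can now state the main theorem. Its scalar case is
\cite[Theorems 4.8 and 5.7]{Gan18}, and the general case is
\cite[Theorems 5.8 and 5.12]{Gan18}.

\begin{theorem}\label{main}
Let $\{Y_n\}$ be a UET sequence of standard $(\LL,\Hh)^\#$-semimartingales, and
let the $X_n$ be cadlag, adapted and $\Hh$-valued. If $\{(X_n,Y_n)\}$ satisfies an
LDP in the sense of Definition \ref{def:ldp}, then so does
$\{(X_n,Y_n,X_{n-}\cdot Y_n)\}$. Moreover,
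$\{(X_n,Y_n(\alpha,\cdot),X_{n-}\cdot Y_n)\}$ satisfies an LDP in
$D_{\Hh\times\R^\infty\times\LL}$ with the good rate function
\begin{equation}\label{rate}
J_\alpha(x,y,z)=\begin{cases}
I_\alpha(x,y),& \y\in\mathcal D\text{ and }z=x\cdot\y,\\
\infty,&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
For the first assertion, apply Theorem \ref{ldp} with an arbitrary $\beta$, and
discard the coordinates $Y_n(\alpha,\cdot)$ by the contraction principle. For the
second, apply it with $\beta$ empty. If $I_\alpha(x,y)=\infty$, both $J$ and
$J_\alpha$ are infinite at $(x,y,z)$. Otherwise Lemmas \ref{finite} and \ref{dual}
show that $y$ is a bounded integrator, that $\y\in\mathcal D$ and that
$x\cdot y=x\cdot\y$. Hence $J=J_\alpha$.
\end{proof}

\begin{remark}
Goodness served only to pass between finitely and infinitely many coordinates. If
$\{(X_n,Y_n(\alpha,\cdot))\}$ is assumed to satisfy an LDP with some rate function
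$I_\alpha$, good or not, the same proof gives the LDP with rate function
\eqref{rate}.
\end{remark}

\section{LDP for stochastic differential equations}\label{sec:sde}

The same lemmas give \cite[Theorems 6.1--6.3]{Gan18}. The reduction to
subsequences is as in \cite{Gar08,Gan18}. We keep the assumptions of Section
\ref{sec:rate} and take $\beta$ empty. Equations in $\R^d$ correspond to
$\LL=\R^d$ and $\Hh=\HH^d$.

\begin{theorem}
Let $\{Y_n\}$ be UET. Let $F,F_n:\LL\to\Hh$ be measurable, with
$F_n(v_n)\to F(v)$ whenever $v_n\to v$. Let $U_n$ and $X_n$ be cadlag adapted
$\LL$-valued processes such that $F_n(X_n)$ is cadlag (so that its integral is
defined) and
\[
X_n=U_n+F_n(X_n)_-\cdot Y_n .
\]
Suppose that $\{(U_n,Y_n)\}$ satisfies an LDP, that $\{(U_n,X_n,Y_n)\}$ is
exponentially tight, and that $x=u+F(x)\cdot\y$ has at most one solution whenever
$I_\alpha(u,y)<\infty$. Then $\{(U_n,X_n,Y_n(\alpha,\cdot))\}$ satisfies an LDP in
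$D_{\LL\times\LL\times\R^\infty}$ with the good rate function
\[
J_\alpha(u,x,y)=\begin{cases}
I_\alpha(u,y),&\y\in\mathcal D\text{ and }x=u+F(x)\cdot\y,\\
\infty,&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
The hypothesis on $F_n$ passes to subsequences. It also makes $F$ continuous:
given $v_m\to v$, choose $n_m\uparrow\infty$ with $F_{n_m}(v_m)-F(v_m)\to0$.

By Appendix \ref{app:ld}, every subsequence of $\{(U_n,X_n,\bar Y_n)\}$ has a
further subsequence that satisfies an LDP with a good rate function $\tilde J$. It
suffices to show that $\tilde J=J_\alpha$. By contraction,
$I_\alpha(u,y)=\inf_x\tilde J(u,x,y)$. In view of uniqueness and Lemmas
\ref{finite} and \ref{dual}, we need only prove that $\tilde J(u,x,y)<\infty$
implies $x=u+F(x)\cdot y$.

Let $a>\tilde J(u,x,y)$. By Lemma \ref{finite}, $y$ is a bounded integrator. Along
the subsequence, each neighborhood of $(u,x,y)$ eventually has probability greater
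than $e^{-na}$. By Lemma \ref{good}, there are therefore $n_m\uparrow\infty$ and
sample paths $(u_m,x_m,y_m)\to(u,x,y)$ with
\[
(F_{n_m}(x_m),\,y_m,\,x_m-u_m)\in A_a .
\]
Let $\lambda_m$ be time changes that realize this convergence, and let
$t_m\le T$. Along any subsequence on which $x(t_m)$ converges, say to $v$, both
$F_{n_m}(x_m(\lambda_m(t_m)))$ and $F(x(t_m))$ tend to $F(v)$. Since $x([0,T])$ is
relatively compact, $F_{n_m}(x_m)\circ\lambda_m\to F(x)$ uniformly on $[0,T]$.
Thus $(F_{n_m}(x_m),y_m)\to(F(x),y)$, and Lemma \ref{cont} gives
$x_m-u_m\to F(x)\cdot y$. But also $x_m-u_m\to x-u$.
\end{proof}

\section{Examples}\label{sec:ex}

These examples show that the two conventions mentioned in the Introduction are
needed. In both, $\HH=\ell^2$, the $\phi_j$ are the unit vectors, and $\LL=\R$.
The inner product is written $(\cdot,\cdot)$.

\begin{example}[Goodness cannot be deleted from Definition \ref{def:ldp}]
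Let $\mu$ be a probability measure on $\ell^2\times\ell^2$ with support
\[
\Sigma=\{(\phi_j,v):\ j\ge1,\ \|v\|\le1,\ v\perp\phi_j\}.
\]
Let the pair $(\xi_n,v_n)$ be known at time $0$ and have law
$\frac12\mu+\frac12\delta_{(\phi_n,\phi_n)}$. Put $X_n(t)=\xi_n$ and
$Y_n(h,t)=t\,(h,v_n)$. Since $\|v_n\|\le1$, the sequence $\{Y_n\}$ is UET for
$\Hh=\HH$.

Fix a finite tuple $\gamma$. Let $u_n$ be the orthogonal projection of $\phi_n$ on
the span of $\gamma$, so that $\theta_n=\|u_n\|^2\to0$. For large $n$, the vector
$(u_n-\theta_n\phi_n)/(1-\theta_n)$ is orthogonal to $\phi_n$, has norm at most
$1$, and has the same projection $u_n$. Let $\mu_\gamma$ be the image of $\mu$
under the map that sends $(\xi_n,v_n)$ to $(X_n,Y_n(\gamma,\cdot))$. For large $n$,
the law of $(X_n,Y_n(\gamma,\cdot))$ is thus carried by the support of
$\mu_\gamma$, and it dominates $\frac12\mu_\gamma$. So it satisfies an LDP, with
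rate $0$ on that support and $\infty$ elsewhere.

The integral $X_{n-}\cdot Y_n$ is the identity path with probability $\frac12$,
in which case $\xi_n=\phi_n$. Otherwise it is $0$. So the closed set
$\{(x,y,z):z=\mathrm{id}\}$ has probability $\frac12$ for every $n$. Yet each of
its points has a neighborhood of probability $0$ for all large $n$, namely
$\{(x',y',z'):\|x'(0)-x(0)\|<\frac12,\ z'\ne0\}$. The lower bound would force a
rate function to be infinite on this closed set, contradicting the upper bound.
Hence the triples satisfy no LDP.
\end{example}

\begin{example}[Formula \eqref{rate} needs a relation between the norms]
Let $\Hh=\ell^1$, so that \eqref{norm} fails. Put $w_j(t)=j^{-1}\sin jt$, $X_n=0$
and $Y_n(h,t)=\sum_{j\le n}h_jw_j(t)$. Since $|w_j'|\le1$, the sequence $\{Y_n\}$
is UET. It is deterministic, and $Y_n(h,\cdot)$ converges uniformly for each
$h\in\ell^2$. So $\{(X_n,Y_n)\}$ satisfies an LDP, and $I_\alpha$ is finite only
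at $(0,w)$. The variation of $w$ in $\ell^2$ on $[0,2\pi]$ is at least
\[
\int_0^{2\pi}\Big(\sum_{j\le N}\cos^2jt\Big)^{1/2}dt
\ge N^{-1/2}\int_0^{2\pi}\sum_{j\le N}\cos^2jt\,dt=\pi\sqrt N
\]
for every $N$. Thus $w\notin\mathcal D$, and \eqref{rate} would be identically
infinite. Theorem \ref{ldp} still gives the correct rate function.
\end{example}

\appendix
\section{Appendix}

\subsection{The Skorohod topology}

We use the following facts from \cite[Section 3.5]{EK86}. If $E$ is Polish, so is
$D_E$. We have $w_m\to w$ in $D_E$ if and only if there are time changes
$\lambda_m$ such that $\lambda_m\to\mathrm{id}$ and $w_m\circ\lambda_m\to w$, both
locally uniformly. In that case $w_m(t)\to w(t)$ at $t=0$ and at every continuity
point of $w$. A cadlag path has at most countably many discontinuities.

The space $D_{E\times\R^\infty}$ is the projective limit of the spaces
$D_{E\times\R^N}$. Indeed, a path is cadlag if and only if all these projections
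are. Number the coordinates from $1$, metrize $\R^\infty$ by
$\sum_j2^{-j}(|u_j-v_j|\wedge1)$, and metrize $\R^N$ by the first $N$ terms. Then
the Skorohod distance $d$ between two paths and the distance $d_N$ between their
projections satisfy $d_N\le d\le d_N+2^{-N}$.

\subsection{General results on large deviations}\label{app:ld}

All spaces below are Polish. None of these results is used in Sections
\ref{sec:semi}--\ref{sec:ldp}, and the third is used only in Section
\ref{sec:sde}.

\medskip\noindent
{\em Contraction principle} \cite[Theorem 4.2.1]{DZ98}. If $\{W_n\}$ satisfies an
LDP with a good rate function $I$ and $f$ is continuous, then $\{f(W_n)\}$
satisfies an LDP with the good rate function $v\mapsto I(f^{-1}(v))$.

\medskip\noindent
{\em Dawson--G\"artner theorem} \cite[Theorem 4.6.1]{DZ98}. Let the $W_n$ take
values in a projective limit with projections $\pi_1,\pi_2,\dots$. If each
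$\{\pi_NW_n\}$ satisfies an LDP with a good rate function $I_N$, then $\{W_n\}$
satisfies an LDP with the good rate function $\sup_NI_N\circ\pi_N$.

\medskip\noindent
{\em Puhalskii's theorem} (\cite{Puh93}; \cite[Lemmas 4.1.23 and 1.2.18]{DZ98}).
Call $\{W_n\}$ exponentially tight if for every $a$ there is a compact $K$ with
$\limsup_n\frac1n\log P(W_n\notin K)\le-a$. In that case every subsequence has a
further subsequence that satisfies an LDP with a good rate function.

\medskip
Exponential tightness also passes from the projections to the projective limit.
Each single law is tight, so there are compact sets $K_N$ with
$P(\pi_NW_n\notin K_N)\le e^{-n(a+N)}$ for all $n$. The set
$\bigcap_N\pi_N^{-1}K_N$ is compact, and its complement has probability at most
$e^{-na}$.

\end{document}
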